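\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theointro}{Theorem}
\newtheorem{propintro}[theointro]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rmkintro}[theointro]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Constant scalar curvature on Hessian manifolds]{Constant scalar curvature metrics on compact Hessian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

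\begin{abstract}
Let $M$ be a compact affine manifold that carries a Hessian metric. We prove that every Hessian class on $M$ contains a metric of constant scalar curvature. More generally, the scalar curvature can be prescribed up to a constant, in affine or in dual affine coordinates, with no stability condition and no parallel volume form. This extends results of Cheng--Yau and Feng--Sz\'ekelyhidi to all compact Hessian manifolds. In dimension at least four the solutions need not be unique up to automorphisms. As an application, we obtain compact complex manifolds without holomorphic vector fields on which one $\partial\overline\partial$-class contains a circle of metrics of constant Chern scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

Calabi \cite{cal} proposed to represent a K\"ahler class on a compact complex manifold by a metric of constant scalar curvature. This problem is governed by Mabuchi's K-energy. A solution exists exactly when the K-energy is coercive modulo automorphisms, by the work of Chen and Cheng \cite{cc1,cc2} and of Berman, Darvas and Lu \cite{bdl}. The convexity of the K-energy implies that the solution is unique up to automorphisms \cite{bb}.

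Hessian manifolds are the real counterparts of K\"ahler manifolds \cite{cy,shbook}. Let $(M,\nabla)$ be a compact connected affine manifold of dimension $n$, so that $\nabla$ is a flat torsion-free connection. A Riemannian metric $g_0$ is \emph{Hessian} if it is locally of the form $\nabla d\phi$. Its \emph{Hessian class} is parametrized by the space of potentials
\[
\cH=\{\vp\in C^\infty(M)\ \vert\ g_\vp:=g_0+\nabla d\vp>0\}.
\]
A Hessian metric $g$ induces a K\"ahler metric on the total space of $TM$, and another one on the total space of $T^*M$. Up to a universal factor, their scalar curvatures are the functions on $M$ given in affine coordinates by
\[
S(g)=-g^{ij}\partial_i\partial_j\log\det g
\qquad\text{and}\qquad
A(g)=-\partial_i\partial_j g^{ij}.
\]
We call $S(g)$ the \emph{scalar curvature} of the Hessian metric $g$; it is not the Riemannian scalar curvature of $g$. The second expression is Abreu's operator \cite{ab}.

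The second order theory on these manifolds is well developed. The volume form can be prescribed, up to a factor, in any Hessian class. This is due to Cheng and Yau \cite{cy} when $M$ has a parallel volume form and to Delano\"e \cite{de} in general; see \cite{cv,ho,gt} for less regular data and \cite{pt} for a parabolic proof. Cheng and Yau obtained metrics of constant scalar curvature in the two situations where the problem reduces to a Monge--Amp\`ere equation. If there is a parallel volume form, each class contains a flat metric, and if the class is a positive multiple of the class of $\nabla d\log\det g_0$, it contains a Hesse--Einstein metric. For the fourth order problem itself, the closest result is that of Feng and Sz\'ekelyhidi \cite{fs}, who solved $A(g)=f$ on flat tori for every smooth $f$ of mean zero.

Our purpose is to solve Calabi's problem in an arbitrary Hessian class, where to our knowledge it has remained open. Without a parallel volume form, $\det g\,dx$ is not a measure on $M$. The usual K-energy is then not defined, the value of the constant is not known in advance, and the linearized equation need not be invertible. The main result is that a solution nevertheless always exists:

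\begin{theointro}\label{theo:main}
Every Hessian class on a compact connected affine manifold $M$ contains a metric of constant scalar curvature. More generally, let $f,h\in C^\infty(M)$ with $h>0$. Then each of the equations
\begin{itemize}
\item[(1)] $S(g_\vp)=f+c\,h$,
\item[(2)] $A(g_\vp)=f+c\,h$
\end{itemize}
has a solution $(\vp,c)\in\cH\times\R$.
\end{theointro}

\noindent On a flat torus, part (2) is the existence theorem of \cite{fs}.

\begin{rmkintro}
If $M$ has no parallel volume density, a constant scalar curvature is necessarily negative. Moreover every negative smooth function is then the scalar curvature of a metric in some multiple of the given class; see Corollary~\ref{cor:negative}.
\end{rmkintro}

The uniqueness theorem of K\"ahler geometry, on the other hand, has no analogue here.

\begin{theointro}\label{theo:nonunique}
For every $n\geq4$ there is an affine structure on the $n$-torus with a Hessian class that contains two metrics of constant scalar curvature which are not related by any affine automorphism.
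\end{theointro}

The same construction has a consequence in complex geometry. Shen \cite{shen} proposed to look for metrics of constant Chern scalar curvature of the form $\omega+\ddb\vp$, where $\omega$ is a Hermitian form on a compact complex manifold. Uniqueness fails for this problem too.

\begin{theointro}\label{theo:OT}
In every complex dimension at least four there is a compact Hermitian manifold $(X,\omega)$, with no non-zero holomorphic vector field, that carries a circle of distinct metrics $\omega+\ddb\vp$ with the same constant negative Chern scalar curvature.
\end{theointro}

\noindent These examples come from a bifurcation. Angella, Calamai and Spotti \cite{acs} used bifurcation to show non-uniqueness for a different problem, that of constant Chern scalar curvature in a conformal class of positive degree.

We prove Theorem~\ref{theo:main} by a fixed point argument, which does not require the linearization to be invertible. It rests on a compactness property that we state separately.

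\begin{propintro}\label{prop:compact}
Let $\Lambda>0$ and $\alpha\in(0,1)$. There is a constant $C$ such that every $\vp\in\cH$ with $\max S(g_\vp)-\min S(g_\vp)\leq\Lambda$ satisfies
\[
C^{-1}g_0\leq g_\vp\leq Cg_0,\qquad \|g_\vp\|_{C^{1,\alpha}}\leq C.
\]
\end{propintro}

\noindent The K\"ahler version of this estimate \cite{cc1} needs a bound on the entropy, and no such hypothesis appears here. The proof follows the scheme of Trudinger--Wang \cite{tw}, Donaldson \cite{don} and Feng--Sz\'ekelyhidi \cite{fs}: one bounds the determinant, then the modulus of convexity, and then applies the regularity theory of Caffarelli and Caffarelli--Guti\'errez. What has to be shown is that the first two steps can be carried out on any compact Hessian manifold, while the constant $c$ is still unknown.

\subsection{Plan of the paper}
Section~\ref{sec:background} recalls the geometry of Hessian classes and their Legendre duals. The determinant is bounded in Section~\ref{sec:det}, and Proposition~\ref{prop:compact} is proved in Section~\ref{sec:convex}. Section~\ref{sec:existence} contains the proof of Theorem~\ref{theo:main}. Theorems~\ref{theo:nonunique} and \ref{theo:OT} are proved in Section~\ref{sec:examples}, which can be read on its own.

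\section{Hessian metrics}\label{sec:background}

This section fixes notation and gathers the basic properties of a Hessian class. Throughout, $(M,\nabla,g_0)$ is a compact connected Hessian manifold without boundary, and all constants may depend on it.

\subsection{Definitions}
Let $\cH^2$ be the space of $C^2$ functions $\vp$ with $g_\vp>0$. For $\vp\in\cH^2$ we set
\[
F_\vp=\log\frac{\det g_\vp}{\det g_0},\qquad L_\vp=g_\vp^{ij}\partial_i\partial_j,\qquad T_\vp=\tr_{g_\vp}g_0.
\]
These do not depend on the affine coordinates, and
\begin{equation}\label{eq:basic}
L_\vp\vp=n-T_\vp,\qquad T_\vp\geq ne^{-F_\vp/n},\qquad \tr_{g_0}g_\vp\geq ne^{F_\vp/n}.
\end{equation}
The function $\log\det g$ changes by a constant under a change of affine coordinates. Hence $\kappa(g)=d\log\det g$ is a closed one-form on $M$, equal to twice the first Koszul form. In particular $L_\vp\log\det g_0=\tr_{g_\vp}\nabla\kappa(g_0)$ is a function on $M$.

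\begin{definition}
For $t\in[0,1]$, the \emph{twisted scalar curvature} of $\vp\in\cH$ is
\[
S_t(\vp)=-L_\vp\left(F_\vp+t\log\det g_0\right).
\]
Thus $S_1(\vp)=S(g_\vp)$.
\end{definition}

We will use the two following known results.

\begin{lemma}[{\cite[Props. 3.4, 3.5]{ho}, \cite[\S1.2]{gt}}]\label{lem:lip}
There is a constant $C_0\geq1$ such that $|d\vp|_{g_0}\leq C_0$ and $\max\vp-\min\vp\leq C_0$ for all $\vp\in\cH^2$.
\end{lemma}

\begin{theorem}[\cite{cy,de,cv}]\label{theo:MA}
Let $\alpha\in(0,1)$ and $G\in C^\alpha(M)$. There are $\vp\in\cH^2\cap C^{2,\alpha}(M)$ and $b\in\R$ with $F_\vp=G+b$. The constant $b$ is unique, and $\vp$ is unique up to an additive constant.
\end{theorem}

For a Hessian metric $\partial_kg_{ij}$ is totally symmetric, so that
\begin{equation}\label{eq:div}
\partial_jg^{ij}=-g^{ij}\kappa_j.
\end{equation}
The Riemannian divergence of $\kappa=\kappa(g)$ is therefore $-S(g)-\frac12|\kappa|_g^2$. Integrating against the Riemannian density $dv_g$ gives the classical formula (see \cite{shbook})
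\begin{equation}\label{eq:sign}
\int_MS(g)\,dv_g=-\frac12\int_M|\kappa(g)|_g^2\,dv_g.
\end{equation}
Note that $\kappa(g)=0$ exactly when $dv_g$ is parallel.

\subsection{The universal cover}
By a theorem of Shima \cite{sh}, the universal cover of $M$ is affinely isomorphic to a convex domain $\Omega\subset\R^n$. We write $M=\Omega/\Gamma$ and use the same letter for an object on $M$ and its lift. Fix a function $\phi_0$ on $\Omega$ with $\nabla d\phi_0=g_0$. For $\vp\in\cH^2$ we put $\phi=\phi_0+\vp$, a convex function on $\Omega$.

The next lemma is a form of a standard property of self-concordant functions \cite{nn}.

\begin{lemma}\label{lem:proper}
Let $\ell$ be an affine function. If $q=\phi_0-\ell$ is bounded below on $\Omega$, then its sublevel sets are compact.
\end{lemma}

\begin{proof}
Let $\gamma(s)=x+se$, $0\leq s<s_*$, be a maximal ray in $\Omega$, and let $v=|\dot\gamma|_{g_0}$. Writing $q(s)$ for $q(\gamma(s))$, we have $q''=v^2$. The tensor $\nabla g_0$ is bounded on $M$, so $|v'|\leq Cv^2$, and $1/v$ is $C$-Lipschitz. We claim that $q(s)\to+\infty$ as $s\to s_*$.

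Suppose that $s_*<\infty$. The ray leaves every compact set and $g_0$ is complete on $\Omega$, so $v$ is unbounded. Hence $1/v\leq C(s_*-s)$, and integrating $q''\geq C^{-2}(s_*-s)^{-2}$ twice gives the claim. Suppose that $s_*=\infty$. Then $1/v\leq C'(1+s)$ for some $C'$. If $q'$ is positive somewhere, the claim follows from convexity. Otherwise
\[
-q'(s)\geq\int_s^\infty v^2\geq\frac{1}{C'^2(1+s)},
\]
and $q$ is not bounded below, contrary to the assumption.

Now let $Z$ be a non-empty sublevel set and $x\in Z$. It is convex and closed in $\Omega$. Suppose that points $x_j\in Z$ leave every compact subset of $\Omega$. Along a subsequence, the unit vectors $e_j=(x_j-x)/|x_j-x|$ converge to some $e$, and $|x_j-x|$ converges in $(0,\infty]$. The latter limit is at least the time $s_*$ of the maximal ray $x+se$. For $s<s_*$ and large $j$ we thus have $x+se_j\in Z$, and so $x+se\in Z$. This contradicts the claim.
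\end{proof}

\subsection{Legendre duality}\label{sec:dual}
We recall the dual of a Hessian class; compare \cite{shbook,ho}. Let $\Omega^*$ be the convex set of linear forms $\xi$ such that $\phi_0-\xi$ is bounded below on $\Omega$. Let $\vp\in\cH^2$. If $\xi\in\Omega^*$, then $\phi-\xi$ attains its minimum by Lemma~\ref{lem:proper}. Conversely, if $\xi=d\phi(x)$ then $\phi-\xi$ is bounded below. Hence $d\phi:\Omega\to\Omega^*$ is a $C^1$ diffeomorphism, and its image does not depend on $\vp$.

For $\gamma\in\Gamma$, write $\gamma x=B_\gamma x+b_\gamma$. Since $g_0$ and $\vp$ are invariant, we have $\phi(\gamma x)=\phi(x)+\eta_\gamma(x)+e_\gamma$, where the linear form $\eta_\gamma$ and the constant $e_\gamma$ do not depend on $\vp$. Thus $d\phi$ is equivariant for the affine action $\gamma\cdot\xi=(\xi+\eta_\gamma)\circ B_\gamma^{-1}$. It descends to a diffeomorphism
\[
\Psi_\vp:M\longrightarrow M^*:=\Omega^*/\Gamma
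\]
onto a compact affine manifold. The Legendre transform $\phi^*(\xi)=\sup_x(\xi(x)-\phi(x))$ satisfies
\[
\phi^*(\gamma\cdot\xi)=\phi^*(\xi)+(\gamma\cdot\xi)(b_\gamma)-e_\gamma.
\]
So for $\vp\in\cH$ the Hessian of $\phi^*$ descends to a Hessian metric $g_\vp^*$ on $M^*$, and $\phi^*-\phi_0^*$ descends to a function. Since $\phi^{**}=\phi$, the same construction applied to $(M^*,g_0^*)$ gives back $(M,g_0)$. The map $g_\vp\mapsto g_\vp^*$ is therefore a bijection between the two Hessian classes.

\begin{lemma}[\cite{ab}]\label{lem:abreu}
For $\vp\in\cH$ we have $A(g_\vp)=S(g^*_\vp)\circ\Psi_\vp$ and $S(g_\vp)=A(g^*_\vp)\circ\Psi_\vp$.
\end{lemma}

\begin{proof}
Write $g=g_\vp$. In the coordinates $\xi_i=\partial_i\phi$ the matrix of $g^*$ is $(g^{ij})$, and $\partial/\partial\xi_i=g^{ij}\partial_j$. By \eqref{eq:div}, $\partial_{\xi_i}\log\det g^*=\partial_jg^{ij}$. Hence
\[
S(g^*)=-g_{ik}\,\partial_{\xi_k}\partial_{\xi_i}\log\det g^*=-\partial_i\partial_jg^{ij}.
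\]
The second identity follows by exchanging $M$ and $M^*$.
\end{proof}

\section{A bound on the determinant via the maximum principle}\label{sec:det}

In this section we control $F_\vp$ by the twisted scalar curvature. The first part of the statement is what will bound the unknown constant in Theorem~\ref{theo:main}. Fix $\Lambda_0>0$ such that $-\Lambda_0g_0\leq\nabla\kappa(g_0)\leq\Lambda_0g_0$.

\begin{proposition}\label{prop:det}
Let $t\in[0,1]$ and $\vp\in\cH$.
\begin{itemize}
\item[(1)] We have $\min S_t(\vp)\leq n\Lambda_0$ and $\max S_t(\vp)\geq-n\Lambda_0$.
\item[(2)] If $|S_t(\vp)|\leq\Lambda$, then $|F_\vp|\leq C$, where $C$ depends only on $\Lambda$.
\end{itemize}
\end{proposition}

\noindent The lower bound for $F_\vp$ is obtained as in the K\"ahler case \cite{cc1}. For the upper bound we use the gradient of the potential as a barrier, as is done for Abreu's equation in \cite{don,fs}. Put $P=\frac12|d\vp|^2_{g_0}$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $g_0$.

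\begin{lemma}\label{lem:P}
There is a constant $C_1$ such that, for all $\vp\in\cH$,
\begin{align*}
\langle dP,d\vp\rangle&\leq C_0^2\tr_{g_0}g_\vp+C_1,\\
L_\vp P&\geq\langle dF_\vp,d\vp\rangle+\tr_{g_0}g_\vp-C_1(1+T_\vp).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
We drop the subscript $\vp$. By the definition of $S_t$,
\begin{equation}\label{eq:LF}
-S_t-\Lambda_0T\leq LF\leq-S_t+\Lambda_0T.
\end{equation}
Together with \eqref{eq:basic}, this gives
\[
L(F+\Lambda_0\vp)\leq n\Lambda_0-S_t,\qquad L(F-\Lambda_0\vp)\geq-n\Lambda_0-S_t.
\]
Evaluating the first inequality at a minimum of $F+\Lambda_0\vp$ and the second at a maximum of $F-\Lambda_0\vp$ proves (1).

Assume now that $|S_t|\leq\Lambda$. At a minimum of $F+(\Lambda_0+1)\vp$ we find in the same way that $T\leq n(\Lambda_0+1)+\Lambda$. By \eqref{eq:basic}, $F$ is bounded below at that point. By Lemma~\ref{lem:lip} it is then bounded below on $M$.

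For the upper bound, let $\ep=1/(2C_0^2)$ and $B=\Lambda_0+C_1$, and consider a maximum of
\[
H=F+\ep P-B\vp.
\]
There $dF=B\,d\vp-\ep\,dP$, so the first inequality of Lemma~\ref{lem:P} gives
\[
\langle dF,d\vp\rangle\geq-\ep\langle dP,d\vp\rangle\geq-\tfrac12\tr_{g_0}g_\vp-C_1.
\]
Using the second inequality, \eqref{eq:LF} and $\ep\leq1$, we obtain at this point
\begin{align*}
0\geq LH&\geq-\Lambda-\Lambda_0T+\tfrac\ep2\tr_{g_0}g_\vp-C_1(2+T)+B(T-n)\\
&=\tfrac\ep2\tr_{g_0}g_\vp-\Lambda-2C_1-nB.
\end{align*}
By \eqref{eq:basic}, $F$ is bounded above at the maximum of $H$. The oscillation of $H-F$ is bounded by Lemma~\ref{lem:lip}, so $F$ is bounded above on $M$.
\end{proof}

\noindent It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:P}]
Fix a point, and choose affine coordinates in which, at this point, $g_0$ is the identity and $g_\vp$ is diagonal with entries $\lambda_i$. Then $\vp_{ij}=(\lambda_i-1)\delta_{ij}$ and $T_\vp=\sum\lambda_i^{-1}$. In such coordinates the derivatives of $g_0$ and of $g_0^{-1}$ at the point are the components of fixed tensors in an orthonormal frame, so they are uniformly bounded. We also have $|d\vp|\leq C_0$.

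Differentiating $P=\frac12g_0^{kl}\vp_k\vp_l$ once gives $P_i=(\lambda_i-1)\vp_i+O(1)$, which implies the first inequality. Differentiating again gives
\[
P_{ii}=\sum_k\vp_{iik}\vp_k+(\lambda_i-1)^2+O(1+\lambda_i).
\]
The derivative of $\log\det(g_0+\nabla d\vp)=F_\vp+\log\det g_0$ reads
\[
\sum_i\lambda_i^{-1}\vp_{iik}=\partial_kF_\vp+O(1+T_\vp).
\]
Since $(\lambda_i-1)^2/\lambda_i\geq\lambda_i-2$, summing $\lambda_i^{-1}P_{ii}$ over $i$ gives the second inequality.
\end{proof}

\section{Strict convexity and compactness}\label{sec:convex}

We now pass from the determinant to the metric. In dimension at least three, a two-sided bound on the determinant does not give strict convexity locally, and a global argument is required. We need the following results on the real Monge--Amp\`ere equation.

\begin{theorem}[\cite{ca1}]\label{theo:loc}
Let $u$ be a convex function on a bounded convex domain $D$ whose Monge--Amp\`ere measure lies between two positive multiples of Lebesgue measure. Let $\ell\leq u$ be affine. If $\{u=\ell\}$ has more than one point, then it has no extreme point in $D$.
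\end{theorem}

\begin{theorem}[\cite{ca2,cg}]\label{theo:interior}
Let $u$ be a convex $C^2$ function on a closed ball $\overline{B}(x,r)$, with $|\log\det D^2u|\leq\Lambda$ and $|Du|\leq\Lambda$. Assume that
\[
u(y)-u(x)-Du(x)(y-x)\geq\delta>0\qquad\text{for }|y-x|=r.
\]
Then there are $r'\in(0,r)$, $\beta\in(0,1)$ and $C$, depending only on $n,r,\delta,\Lambda$, with the following properties.
\begin{itemize}
\item[(1)] For $\alpha\in(0,1)$, the norm of $D^2u$ in $C^\alpha(B(x,r'))$ is bounded in terms of $n,r,\delta,\Lambda,\alpha$ and the norm of $\log\det D^2u$ in $C^\alpha(B(x,r))$.
\item[(2)] Every $C^2$ function $v$ on $\overline{B}(x,r)$ satisfies
\[
\|v\|_{C^\beta(B(x,r'))}\leq C\left(\|v\|_{L^\infty}+\|u^{ij}v_{ij}\|_{L^\infty}\right).
\]
\end{itemize}
\end{theorem}

\noindent Part (1) is Caffarelli's Schauder estimate. Part (2) is the H\"older estimate of Caffarelli and Guti\'errez, in its form with a bounded right-hand side (see \cite{tw,tw2}). Both are usually stated on sections of $u$. The hypotheses ensure that the section of height $\delta$ at $x$ lies in $B(x,r)$, and that the section of height $\delta/2$ contains a ball around $x$ of definite radius.

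Fix a compact set $K\subset\Omega$ that projects onto $M$, and $r>0$ such that the closed Euclidean $r$-neighbourhood of $K$ lies in $\Omega$.

\begin{lemma}\label{lem:strict}
For each $\Lambda>0$ there is $\delta>0$ such that every $\vp\in\cH^2$ with $|F_\vp|\leq\Lambda$ satisfies
\[
\phi(y)-\phi(x)-d\phi(x)(y-x)\geq\delta\qquad\text{for }x\in K,\ |y-x|=r.
\]
\end{lemma}

\begin{proof}
Suppose that the left-hand side tends to zero along a sequence $(\vp_j,x_j,y_j)$, with $\max\vp_j=0$. By Lemma~\ref{lem:lip} we may assume that $\vp_j$ converges uniformly on $M$ to a function $\vp$, that $x_j\to x$ and $y_j\to y$, and that $d\phi_j(x_j)\to\xi$. The function $\phi=\phi_0+\vp$ is convex. Monge--Amp\`ere measures are weakly continuous under uniform convergence, so that of $\phi$ lies between $e^{-\Lambda}\det g_0\,dx$ and $e^{\Lambda}\det g_0\,dx$. The affine function $\ell=\phi(x)+\xi(\,\cdot-x)$ satisfies $\ell\leq\phi$ on $\Omega$, with equality at the two distinct points $x$ and $y$.

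Since $\vp$ is bounded, $\phi_0-\ell$ is bounded below. By Lemma~\ref{lem:proper}, the convex domain $D=\{\phi<\ell+1\}$ is relatively compact in $\Omega$. The set $\{\phi=\ell\}$ is then a compact convex subset of $D$, and so it has an extreme point in $D$. This contradicts Theorem~\ref{theo:loc}.
\end{proof}

\begin{corollary}\label{cor:C2}
Let $\alpha\in(0,1)$, and let $\vp\in\cH^2$ satisfy $\|F_\vp\|_{C^\alpha}\leq\Lambda$. Then $\|g_\vp\|_{C^\alpha}\leq C$ and $C^{-1}g_0\leq g_\vp\leq Cg_0$, where $C$ depends only on $\alpha$ and $\Lambda$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:lip} and \ref{lem:strict}, Theorem~\ref{theo:interior} applies to $\phi$ on $\overline{B}(x,r)$ for each $x\in K$, with uniform constants. Part (1) bounds $g_\vp$ in $C^\alpha$. The lower bound on $g_\vp$ follows from the lower bound on its determinant.
\end{proof}

The next statement, with $t=1$, implies Proposition~\ref{prop:compact}. Indeed, by Proposition~\ref{prop:det}(1), a bound on the oscillation of the scalar curvature gives a bound on its absolute value.

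\begin{proposition}\label{prop:apriori}
Let $\alpha\in(0,1)$ and $t\in[0,1]$, and let $\vp\in\cH$ satisfy $|S_t(\vp)|\leq\Lambda$. Then
\[
C^{-1}g_0\leq g_\vp\leq Cg_0,\qquad \|F_\vp\|_{C^{1,\alpha}}+\|g_\vp\|_{C^{1,\alpha}}\leq C,
\]
where $C$ depends only on $\alpha$ and $\Lambda$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:det}, $F_\vp$ is bounded. By Lemmas~\ref{lem:lip} and \ref{lem:strict}, Theorem~\ref{theo:interior} applies uniformly to $\phi$ on the balls $\overline{B}(x,r)$ with $x\in K$. On these balls the function $v=F_\vp+t\log\det g_0$ is bounded, and it satisfies
\begin{equation}\label{eq:linMA}
\phi^{ij}v_{ij}=-S_t(\vp).
\end{equation}
Part (2) of that theorem bounds $F_\vp$ in $C^\beta(M)$ for some uniform $\beta>0$. By Corollary~\ref{cor:C2}, $g_\vp$ is bounded in $C^\beta$ and uniformly equivalent to $g_0$.

Equation \eqref{eq:linMA} is now uniformly elliptic, with coefficients bounded in $C^\beta$. The $L^p$ estimates bound $F_\vp$ in $W^{2,p}$ for every $p<\infty$, and hence in $C^{1,\alpha}$. Corollary~\ref{cor:C2} then bounds $g_\vp$ in $C^\alpha$. Finally, the Schauder estimates for
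\[
\phi^{ij}(\phi_k)_{ij}=\partial_k(F_\vp+\log\det g_0)
\]
bound $g_\vp$ in $C^{1,\alpha}$.
\end{proof}

\section{Existence}\label{sec:existence}

In this section we prove Theorem~\ref{theo:main}. Its two parts are treated together, in the form
\begin{equation}\label{eq:general}
S(g_\vp)=f_\vp+c\,h_\vp.
\end{equation}
For part (1), $f$ and $h>0$ are functions on $M$, and we put $f_\vp=f$ and $h_\vp=h$. For part (2), they are functions on $M^*$, and we put $f_\vp=f\circ\Psi_\vp$ and $h_\vp=h\circ\Psi_\vp$. By Lemma~\ref{lem:abreu}, equation \eqref{eq:general} then says that $A(g_\vp^*)=f+ch$ on $M^*$. This is enough, since every Hessian class is the dual of its dual.

In both cases, $f_\vp$ and $h_\vp$ depend continuously in $C^1(M)$ on $\vp\in\cH^2$, for the $C^2$ topology. In particular they are bounded in $C^1(M)$ when $\vp$ stays in a compact subset of $\cH^2$.

Fix $\alpha\in(0,1)$ and a point $o\in M$. We write $C^\alpha_o$ and $C^{2,\alpha}_o$ for the H\"older spaces of functions on $M$ that vanish at $o$. We first record a linear fact.

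\begin{lemma}\label{lem:linear}
Let $g$ be a $C^\alpha$ Riemannian metric and $\rho$ a positive $C^\alpha$ function. The map
\[
C^{2,\alpha}_o\times\R\longrightarrow C^\alpha(M),\qquad (v,c)\longmapsto g^{ij}v_{ij}+c\rho
\]
is an isomorphism. Its inverse is bounded in terms of $\|g\|_{C^\alpha}$, $\|\rho\|_{C^\alpha}$ and positive lower bounds for $g$ and $\rho$.
\end{lemma}

\begin{proof}
If $g^{ij}v_{ij}+c\rho=0$, then evaluating at a maximum and at a minimum of $v$ gives $c=0$. The strong maximum principle then gives $v=0$. The operator $g^{ij}\partial_i\partial_j-1$ is invertible from $C^{2,\alpha}(M)$ to $C^\alpha(M)$, so $g^{ij}\partial_i\partial_j$ has index zero. Restricting it to a hyperplane and adding the variable $c$ leaves the index unchanged. The map is therefore an isomorphism.

If the bound failed, there would be data $(g_j,\rho_j)$ with uniform bounds, and pairs with $\|v_j\|_{C^{2,\alpha}}+|c_j|=1$ whose images tend to zero. By the Schauder estimate, $\|v_j\|_{C^0}+|c_j|$ stays away from zero. A subsequential limit would then be a non-zero element of the kernel for some limit data $(g,\rho)$, which is impossible.
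\end{proof}

We define a map $\cT:C^\alpha_o\to C^\alpha_o$ in two steps. Given $G$, Theorem~\ref{theo:MA} provides a unique $\vp\in\cH^2\cap C^{2,\alpha}_o$ and a unique $b\in\R$ with
\begin{equation}\label{eq:step1}
F_\vp=G+b.
\end{equation}
Lemma~\ref{lem:linear} then provides a unique $(v,c)\in C^{2,\alpha}_o\times\R$ with
\begin{equation}\label{eq:step2}
-L_\vp(v+\log\det g_0)=f_\vp+c\,h_\vp.
\end{equation}
We set $\cT(G)=v$.

\begin{lemma}\label{lem:T}
The map $\cT$ is continuous, and it takes bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
Let $G$ range over a bounded set. We have $F_\vp\leq0$ at a maximum of $\vp$ and $F_\vp\geq0$ at a minimum, so $|b|\leq\|G\|_{C^0}$. By Lemma~\ref{lem:lip} and Corollary~\ref{cor:C2}, $\vp$ is bounded in $C^{2,\alpha}$ and $g_\vp$ is uniformly positive. Hence $\vp$ stays in a compact subset of $\cH^2$, and $f_\vp$ and $h_\vp$ are bounded in $C^1$. Moreover $h_\vp\geq\min h>0$. By Lemma~\ref{lem:linear}, $(v,c)$ is bounded in $C^{2,\alpha}\times\R$. This proves the second assertion.

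Suppose that $G_j\to G$. By these bounds, any subsequence of $(\vp_j,b_j,v_j,c_j)$ has a further subsequence along which the constants converge, and the functions converge in $C^2$ to limits in $C^{2,\alpha}_o$. The limit solves \eqref{eq:step1} and \eqref{eq:step2} for $G$. By uniqueness, $\cT(G_j)\to\cT(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We apply Schaefer's fixed point theorem \cite[Thm. 11.3]{gtr}. In view of Lemma~\ref{lem:T}, it gives a fixed point of $\cT$ as soon as the solutions of $G=t\,\cT(G)$, for $t\in[0,1]$, form a bounded set.

Let $G$ be such a solution, and let $(\vp,b,v,c)$ be as above. Then $F_\vp=tv+b$ lies in $C^{2,\alpha}$. Elliptic regularity for \eqref{eq:step1} gives $\vp\in C^{4,\alpha}$, and \eqref{eq:step2} then gives $v\in C^{4,\alpha}$. By iteration, $\vp$ is smooth. Multiplying \eqref{eq:step2} by $t$, we get
\begin{equation}\label{eq:path}
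S_t(\vp)=tf_\vp+tc\,h_\vp.
\end{equation}
By Proposition~\ref{prop:det}(1), the right-hand side is at most $n\Lambda_0$ at some point and at least $-n\Lambda_0$ at some point. Therefore
\[
|tc|\leq\frac{n\Lambda_0+\max|f|}{\min h}.
\]
So $S_t(\vp)$ is bounded independently of $t$ and $G$. By Proposition~\ref{prop:apriori}, the function $G=F_\vp-F_\vp(o)$ is bounded in $C^\alpha$.

Hence $\cT$ has a fixed point. For this fixed point, \eqref{eq:path} with $t=1$ is equation \eqref{eq:general}. The choice $f=0$, $h=1$ gives a metric of constant scalar curvature.
\end{proof}

\begin{corollary}\label{cor:negative}
Assume that $M$ has no parallel volume density. Then no Hessian metric on $M$ has non-negative scalar curvature, and for every smooth $f<0$ there are $\lambda>0$ and $\vp\in\cH$ with $S(\lambda g_\vp)=f$.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{eq:sign}. For the second, Theorem~\ref{theo:main} gives a solution of $S(g_\vp)=c\cdot(-f)$, and $c<0$ by the first assertion. Since $S(\lambda g)=S(g)/\lambda$, we take $\lambda=-c$.
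\end{proof}

\section{Non-uniqueness and an application}\label{sec:examples}

Our examples are perturbations of the metrics on the orthant $\R^n_+$ with potentials
\[
\phi_p(x)=-\sum_{j=1}^n\frac{\log x_j}{p_j},\qquad p\in\R_+^n.
\]
The associated K\"ahler metrics are products of hyperbolic planes of different curvatures. To cover Theorems~\ref{theo:nonunique} and \ref{theo:OT} at once, we consider for $\mu\in\{1,2\}$ the operator
\[
S^{(\mu)}(\phi)=-\phi^{ij}\partial_i\partial_j\Big(\log\det D^2\phi+(2-\mu)\sum_l\log x_l\Big).
\]
Thus $S^{(2)}$ is the scalar curvature, and $S^{(\mu)}(\phi_p)=-\mu\sum p_j$ is a negative constant. For $k\in\R^n$ we write $k\cdot\log x=\sum k_j\log x_j$.

\begin{proposition}\label{prop:bif}
Let $\mu\in\{1,2\}$ and $n\geq\mu+2$. There is a non-empty open set $\mathcal K\subset\R^n$, on which $k_1k_2\neq0$, with the following property. For each $k\in\mathcal K$ there are $p\in\R^n_+$ and a smooth $2\pi$-periodic function $w$, with non-zero first Fourier coefficient, such that
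\begin{equation}\label{eq:ansatz}
\phi(x)=\phi_p(x)+w(k\cdot\log x)
\end{equation}
has positive definite Hessian and $S^{(\mu)}(\phi)$ is a negative constant.
\end{proposition}

\noindent The linearized equation is described by the complex number
\[
\sigma(p,k)=Z^2+\mu W,\quad Z=\sum_jp_j(k_j^2+\sqrt{-1}\,k_j),\quad W=\sum_jp_j^2(k_j^2+\sqrt{-1}\,k_j).
\]
Write $Z=R+\sqrt{-1}\,I$ and $W=Q+\sqrt{-1}\,J$ with $R,I,Q,J$ real. For $m\in\Z$ we have
\begin{equation}\label{eq:symbol}
\sigma(p,mk)=m^2\left(m^2R^2-I^2+\mu Q\right)+\sqrt{-1}\,m\left(2m^2RI+\mu J\right).
\end{equation}

\begin{lemma}\label{lem:zero}
If $n\geq\mu+2$, there is a non-empty open set $\mathcal K\subset\{k_1k_2\neq0\}$ such that, for each $k\in\mathcal K$, there is $p\in\R^n_+$ at which $\sigma(p,k)=0$ and the derivatives $\partial\sigma/\partial p_1$, $\partial\sigma/\partial p_2$ are linearly independent over $\R$.
\end{lemma}

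\begin{proof}
By the implicit function theorem it is enough to find one such pair $(p,k)$. Put $q=\mu+2$, and let $(v_1,\dots,v_q)$ be $(5,4,-1)$ if $\mu=1$ and $(5,4,4,-1)$ if $\mu=2$. Set $I_0=\sum v_j$ and $Q_0=\sum v_j^2$. Then $I_0^2-\mu Q_0$ equals $22$ or $28$, and we call its positive square root $R_0$. For $s>0$, define
\[
\tau(s)=\frac{Q_0-1}{s}+\frac{2R_0I_0}{\mu}
\]
and
\[
(p_j,k_j)=\begin{cases}(v_j/s,\ s)&\text{for }j<q,\\ (\tau(s),\ -1/\tau(s))&\text{for }j=q,\\ (1,\ 0)&\text{for }j>q.\end{cases}
\]
Then $p_jk_j=v_j$ for $j\leq q$, so $I=I_0$ and $Q=Q_0$. We also have
\[
J=\frac{Q_0-1}{s}-\tau(s)=-\frac{2R_0I_0}{\mu},\qquad R=s(I_0+1)+\frac1{\tau(s)}.
\]
As $s$ runs over $(0,\infty)$, $R$ increases from $0$ to $\infty$. Choose $s$ with $R=R_0$. Then $\sigma(p,k)=0$ by \eqref{eq:symbol}. Finally,
\[
\frac{\partial\sigma}{\partial p_j}=2(k_j^2+\sqrt{-1}\,k_j)(Z+\mu p_j).
\]
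Since $k_1=k_2\neq0$, $p_1\neq p_2$ and $Z$ is not real, the first two derivatives are independent over $\R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bif}]
We argue as in the proof of the Hopf bifurcation theorem by Crandall and Rabinowitz \cite{cr}. Fix $k\in\mathcal K$, and let $p^0$ be given by Lemma~\ref{lem:zero}. For $\phi$ as in \eqref{eq:ansatz}, the matrix
\begin{equation}\label{eq:N}
N_{ij}:=x_ix_j\phi_{ij}=(p_i^{-1}-k_iw')\delta_{ij}+k_ik_jw''
\end{equation}
depends only on $\theta=k\cdot\log x$. It is positive definite when $p$ is close to $p^0$ and $w$ is small in $C^2$. With $u=\log\det N$ we have $\log\det D^2\phi=u-2\sum\log x_l$, and so
\[
S^{(\mu)}(\phi)=-\sum_{i,j}N^{ij}\left((\mu-k_iu')\delta_{ij}+k_ik_ju''\right).
\]
This is a smooth function of $p,w',w'',w''',w''''$. Let $\mathcal N(p,w)$ be this function of $\theta$ minus its mean value. Then $\mathcal N$ is a smooth map from a neighbourhood of $(p^0,0)$ in $\R^n\times H^5(\R/2\pi\Z)$ to the functions of mean zero in $H^1(\R/2\pi\Z)$, and $\mathcal N(p,0)=0$.

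We compute its derivative at $w=0$ in the direction $e_m=e^{\sqrt{-1}\,m\theta}$. Let $Z_m$ and $W_m$ be the values of $Z$ and $W$ at $(p,mk)$. The variation of $N_{jj}$ is $-(m^2k_j^2+\sqrt{-1}\,mk_j)e_m$, and the variation of $u$ is $-Z_me_m$. Hence
\[
D_w\mathcal N(p,0)\,e_m=-(\mu W_m+Z_m^2)\,e_m=-\sigma(p,mk)\,e_m.
\]

Let $Y\subset H^5$ be the space of real functions whose Fourier coefficients of index $0$ and $\pm1$ vanish. For $y\in Y$, set
\[
\mathcal G(\ep,p,y)=\ep^{-1}\mathcal N\big(p,\ep(\cos\theta+y)\big).
\]
This extends smoothly to $\ep=0$, with $\mathcal G(0,p,y)=D_w\mathcal N(p,0)(\cos\theta+y)$. In particular $\mathcal G(0,p^0,0)=0$.

By \eqref{eq:symbol} and $\sigma(p^0,k)=0$, the real part of $\sigma(p^0,mk)$ is $m^2(m^2-1)R^2$, with $R>0$. So the derivative of $\mathcal G$ in $y$ at $(0,p^0,0)$ is an isomorphism from $Y$ onto the functions in $H^1$ with no Fourier modes of index $0$ or $\pm1$. By Lemma~\ref{lem:zero}, the derivative in $(p_1,p_2)$ is an isomorphism onto the span of $\cos\theta$ and $\sin\theta$.

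The implicit function theorem now gives solutions $(p(\ep),y(\ep))$ of $\mathcal G=0$ for small $\ep$. Take $\ep\neq0$ and $w=\ep(\cos\theta+y(\ep))$. Then $S^{(\mu)}(\phi)$ is a constant close to $-\mu\sum p_j^0$. The resulting equation is affine in $w''''$, with non-zero coefficient $-(\sum N^{ij}k_ik_j)^2$, so $w$ is smooth.
\end{proof}

To pass to compact quotients, let $\Gamma_0$ be any lattice in the multiplicative group $\R_+^n$. The vectors $k$ such that $k\cdot\log\gamma\in2\pi\mathbb Q$ for all $\gamma\in\Gamma_0$ are dense, so one of them lies in $\mathcal K$. For this $k$, there is a subgroup $\Gamma\subset\Gamma_0$ of finite index such that
\begin{equation}\label{eq:period}
k\cdot\log\gamma\in2\pi\Z\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:nonunique}]
Take $\mu=2$ and $n\geq4$. Choose $k$ and $\Gamma$ as in \eqref{eq:period}, and $p$ and $w$ as in Proposition~\ref{prop:bif}. The quotient $M=\R_+^n/\Gamma$ is an affine torus, and $w(k\cdot\log x)$ is a function on it. The Hessians of $\phi_p$ and of $\phi$ descend to two metrics of constant scalar curvature in the same Hessian class.

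An affine automorphism of $M$ lifts to an affine automorphism of $\R_+^n$, which is the product of a positive diagonal matrix and a permutation matrix. It therefore takes $D^2\phi_p$ to a metric that is diagonal in the coordinates $x_j$. By \eqref{eq:N}, $D^2\phi$ is not diagonal, because $k_1k_2w''$ does not vanish identically.
\end{proof}

\begin{remark}
For $\mu=2$ and $n\leq3$, the number $\sigma(p,k)$ vanishes only at $k=0$. Indeed, for $k\neq0$ the vanishing of its real part gives $I^2>2Q$. This forces $n=3$ and the three numbers $p_jk_j$ to have the same sign, and then the imaginary part cannot vanish. So the construction needs dimension four. We do not know whether uniqueness holds in dimensions two and three.
\end{remark}

We end with the application to Hermitian geometry. The Chern scalar curvature of a Hermitian metric $(h_{i\bar j})$ is $-h^{i\bar j}\partial_i\partial_{\bar j}\log\det h$.

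\begin{proof}[Proof of Theorem~\ref{theo:OT}]
We use the manifolds of Oeljeklaus and Toma \cite{ot}. Let $n\geq3$. Let $E$ be a number field with $n$ real embeddings $\iota_1,\dots,\iota_n$ and one pair of complex embeddings $\iota_{n+1},\overline{\iota_{n+1}}$; such fields exist for every $n$. By Dirichlet's unit theorem, the real embeddings identify the group of totally positive units of $E$ with a lattice $\Gamma_0\subset\R_+^n$. Take $\mu=1$, choose $k$ and $\Gamma$ as in \eqref{eq:period}, and choose $p$ and $w$ as in Proposition~\ref{prop:bif}.

Let $\mathbb H$ be the upper half-plane. The group $\Gamma\ltimes\mathcal O_E$ acts on $\mathbb H^n\times\C$ through $\iota_1,\dots,\iota_{n+1}$, units by multiplication and integers by translation. By \cite{ot}, the quotient $X$ is a compact complex manifold of dimension $n+1$ with no non-zero holomorphic vector field.

Let $(z_1,\dots,z_n,\zeta)$ be the coordinates, and put $x_j=\operatorname{Im}z_j$. For a function $\psi(x)$ with positive definite Hessian, consider the Hermitian form
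\[
\omega_\psi=\ddb\psi+x_1\cdots x_n\,\sqrt{-1}\,d\zeta\wedge d\bar\zeta.
\]
On functions of $x$ we have $\partial_{z_i}\partial_{\bar z_j}=\frac14\partial_{x_i}\partial_{x_j}$, so the Chern scalar curvature of $\omega_\psi$ is $S^{(1)}(\psi)$. The second term of $\omega_\psi$ is invariant under the group, because $\iota_1(\gamma)\cdots\iota_n(\gamma)|\iota_{n+1}(\gamma)|^2=1$ for $\gamma\in\Gamma$. Hence $\omega=\omega_{\phi_p}$ descends to $X$. By \eqref{eq:period}, so do the functions
\[
\vp_a=w(k\cdot\log x+a),\qquad a\in\R/2\pi\Z.
\]
The equation for $w$ is autonomous, so all the forms $\omega+\ddb\vp_a$ are Hermitian metrics with the same constant negative Chern scalar curvature. If $a\neq a'$, then $\vp_a-\vp_{a'}$ is not constant, since the first Fourier coefficient of $w$ is non-zero. As $X$ is compact, this difference is not pluriharmonic, and the two metrics are distinct.
\end{proof}

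\end{document}
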